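# Degeneration of $SL(r)$-bundles on a reducible curve by way of the Jacobian

Claude

*Autonomous unpublished manuscript*

## Introduction

A standard way to study moduli of bundles on a smooth curve is to let the curve acquire a node. For $GL(r)$, the moduli spaces then specialize to the moduli space of semistable torsion free sheaves (see [Se], [Si]). For $SL(r)$ the limit is harder to describe, because a torsion free sheaf has no evident determinant at the node.

Let $\mathcal X\to B$ be a regular one-parameter smoothing of a curve $X=X_1\cup X_2$ with smooth components and one node $x_0$. Put $X^0=X\setminus\{x_0\}$ and fix a line bundle $\mathcal L$ on $\mathcal X$. Let $\mathcal U\to B$ be the relative moduli space of semistable sheaves, and let $S\mathcal U_{\mathcal X}\subset\mathcal U$ be the closure of the moduli space of bundles with determinant $\mathcal L$ on the generic fibre. Sun's theorem ([Su], Theorems 1.6 and 2.5) describes the closed fibre of $S\mathcal U_{\mathcal X}$ by the condition
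$$\det(E|_{X^0})\cong\mathcal L|_{X^0},\tag{$*$}$$
which he attributes to Gieseker and Li. It also says that this fibre is reduced and seminormal, that $S\mathcal U_{\mathcal X}$ has rational singularities, and that both corepresent moduli functors. The proof in [Su] uses deformation theory with fixed determinant, moduli of generalized parabolic bundles, flattening stratifications, and two specialization arguments.

We give a proof that uses none of these. The relative Jacobian $J$ is an abelian scheme. Every family of sheaves, locally free or not, has a theta line bundle on $J$, and this defines a morphism $\operatorname{Det}:\mathcal U\to J$ whose zeros are given by $(*)$ (see Proposition 1.6). The tensor product map $\operatorname{Det}^{-1}(0)\times_BJ\to\mathcal U$ is then a finite étale cover (see Proposition 1.7). So $\operatorname{Det}^{-1}(0)$ has the local properties of $\mathcal U$. In particular it is flat over $B$, and hence equals $S\mathcal U_{\mathcal X}$. The moduli-theoretic results that we quote concern $GL(r)$ only, and [Su] relies on them too.

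Two points in the statement printed in [Su] have to be corrected.

1. The functors in [Su] are defined by imposing $(*)$ on whole families, and for these functors Theorems 1.6(1) and 2.5(1) of [Su] are false. We prove both, on all test schemes, for the functor of Definition 1.4. On reduced $\mathbb C$-schemes this is the Zariski sheafification of Sun's functor. On reduced $B$-schemes it is given by $(*)$ on each geometric fibre.
2. Theorem 2.5(3) of [Su] asserts that the stable locus of $S\mathcal U_{\mathcal X}$ is nonsingular. This is true for $r\le2$ and can fail for every $r\ge3$. We determine exactly which stable points are singular.

All the other assertions of the two theorems are proved as stated. Section 1 treats the closed fibre (see Theorem 1.8) and Section 2 the degeneration (see Theorem 2.2). Section 3, which is not needed for the proofs, contains the counterexamples.

The closest earlier work besides [Su] concerns rank two and odd degree. There the degeneration is due to Nagaraj and Seshadri [NS]. In that case Basu [Ba] constructed a determinant morphism, in the relative situation by closing up a graph, and used the action of the Jacobian to study its fibres. The étale cover is classical for smooth curves (see [DT]). Our definition of $\operatorname{Det}$ is modelled on the use of the Fourier–Mukai transform for the Albanese map of moduli of sheaves on abelian surfaces [Yo]. The map $\lambda$ below is the usual autoduality map (see [MRV]).

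## §1 Sheaves with fixed determinant on the reducible curve

Let $B=\operatorname{Spec}\mathbb C[[t]]$, with generic point $\eta$ and closed point $0$. Let $\mathcal X\to B$ be flat and projective, with $\mathcal X$ regular, $\mathcal X_\eta$ smooth and $\mathcal X_0=X$. Fix a polarization $\mathcal O(1)$ and a line bundle $\mathcal L$ of relative degree $d$. Every triple $(X,\mathcal O_X(1),\mathcal L_0)$ is the closed fibre of such data, since nodal curves and their line bundles deform without obstruction. We assume that the genus $g$ is at least $2$. In Sections 1 and 2 this is needed only for the dimension formula.

Fix $r>0$ and put $\chi=d+r(1-g)$ and $\mathcal X^0=\mathcal X\setminus\{x_0\}$. Test schemes are noetherian. A *family* over a $B$-scheme $S$ is an $S$-flat coherent sheaf on $\mathcal X_S$ with torsion free fibres. As is implicit in [Su], rank $r$ means rank $r$ on each component. A family $E$ is locally free on $\mathcal X^0_S$, and the functors of [Su] are defined by the condition
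$$\det(E|_{\mathcal X^0_S})\cong\mathcal L|_{\mathcal X^0_S}.\tag{$*_S$}$$
For a fibre $C$ we write $C^0$ for its smooth locus, and $(*)$ means $\det(E|_{C^0})\cong\mathcal L|_{C^0}$.

Let $\mathcal U^\natural$ be the functor of semistable families of rank $r$ and Euler characteristic $\chi$. We first recall the known results for $GL(r)$.

**Theorem 1.1** ([Se], [Si]). *There is an open subscheme $\mathcal R$ of a Quot scheme, acted on by a general linear group $G$, with the following properties.*

1. *Every member of $\mathcal U^\natural(S)$ is Zariski locally induced by a map to $\mathcal R$, unique up to $G$. The good quotient $\mathcal U=\mathcal R/\!/G$ is projective over $B$ and universally corepresents $\mathcal U^\natural$. Its geometric points are the $s$-equivalence classes, and its closed fibre is $\mathcal U_X=\mathcal R_0/\!/G$.*
2. *The isomorphism classes of stable sheaves form an open set $\mathcal U^s$, over which $\mathcal R\to\mathcal U$ is smooth. Étale locally on $\mathcal U^s$ there is a universal sheaf: every stable family is its pull-back, up to a line bundle from the base.*
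3. *$\mathcal R_\eta$ is smooth, and $\mathcal U_\eta$ is irreducible of dimension $r^2(g-1)+1$.*

The base in [Si] is of finite type over $\mathbb C$, and our family is pulled back from such a base. Next, for $n\times n$ matrices of indeterminates $\mathbf P,\mathbf Q$, put
$$A_n=\mathbb C[t,\mathbf P,\mathbf Q]/(\mathbf{PQ}-tI,\ \mathbf{QP}-tI),\qquad Z_n=\operatorname{Spec}A_n .$$
A torsion free sheaf $E$ of rank $r$ on $X$ has stalk $\mathcal O_{x_0}^{\,r-n}\oplus\mathfrak m_{x_0}^{\oplus n}$ for a unique $n=n(E)$.

**Theorem 1.2.**

1. ([Fa], [NS]) *Let $e\in\mathcal R_0$ be a closed point with sheaf $E$, and let $n=n(E)$. For some $k,l$ there is an isomorphism of $\mathbb C[[t]]$-algebras*
$$\hat{\mathcal O}_{\mathcal R,e}[[u_1,\dots,u_k]]\cong\hat{\mathcal O}_{Z_n,0}[[v_1,\dots,v_l]].$$
2. ([St], [Tr]) *The ring $A_n/tA_n$ is reduced and seminormal.*

For excellent schemes in characteristic zero, the properties of being reduced, seminormal, normal or regular, and of having rational singularities, ascend and descend along smooth surjections. The same holds for completing a local ring and for adjoining power series variables (see [GT] for seminormality). The following consequence is known; we include its derivation for completeness.

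**Corollary 1.3.** *$\mathcal U$ is flat over $B$ and normal, with rational singularities. $\mathcal U_X$ is reduced and seminormal, and the classes of vector bundles are dense in it.*

*Proof.* In suitable bases, a point of $Z_n$ with $t=0$ has $\mathbf P=\operatorname{diag}(I,0,0)$ and $\mathbf Q=\operatorname{diag}(0,I,0)$. It is the limit as $s\to0$ of
$$\mathbf P=\operatorname{diag}(I,s^2I,sI),\quad \mathbf Q=\operatorname{diag}(s^2I,I,sI),\quad t=s^2.$$
So $\{t\neq0\}\cong GL(n)\times\mathbb G_m$ is dense, and the nilradical $\mathfrak n$ of $A_n$ is a prime not containing $t$. Since $A_n/tA_n$ is reduced, $\mathfrak n=t\mathfrak n$, and the grading with $\deg t=2$ gives $\mathfrak n=0$. Thus $A_n$ is a domain, flat over $\mathbb C[t]$. It is normal, because $A_n[1/t]$ is normal and $A_n/tA_n$ is reduced.

The group $GL(n)^2\times\mathbb G_m$ acts by $(\mathbf P,\mathbf Q,t)\mapsto(a\mathbf Pb^{-1},cb\mathbf Qa^{-1},ct)$, and a Borel subgroup has a dense orbit by the Bruhat decomposition. A normal affine variety with this property has rational singularities [Po].

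By Theorems 1.1(3) and 1.2, $\mathcal R$ is therefore flat and normal with rational singularities, and $\mathcal R_0$ is reduced and seminormal. These properties pass to rings of invariants. For rational singularities, this is Boutot's theorem that they pass to direct summands, valid for excellent $\mathbb Q$-algebras by [Mu, Theorem C]. For seminormality, it follows from Swan's criterion [Sw]: whenever $b^2=c^3$, there is a unique $a$ with $b=a^3$ and $c=a^2$.

Finally, the smooth points of $\mathcal R_0$ are dense. They are vector bundles, since the cone $\mathbf{PQ}=\mathbf{QP}=0$ is singular at the origin for $n\ge1$. $\square$

We now construct the determinant. Let $J=\operatorname{Pic}^0_{\mathcal X/B}$ parametrize the line bundles of degree zero on each component of a fibre. Its closed fibre is $J_0=\operatorname{Pic}^0(X_1)\times\operatorname{Pic}^0(X_2)$, so $J$ is a projective abelian scheme [BLR, 9.2 and 9.4]. The dual abelian scheme $\hat J$ is open in $\operatorname{Pic}_{J/B}$, and $\operatorname{Pic}_{J/B}(S)=\operatorname{Pic}(J_S)/\operatorname{Pic}(S)$. We write Picard groups additively.

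By Hensel's lemma $\mathcal X\to B$ has a section, so there is a Poincaré bundle $\mathcal P$ on $\mathcal X\times_BJ$. For any $S$-flat coherent sheaf $E$ on $\mathcal X_S$, put
$$\Theta(E)=-\det Rp_*(E\otimes\mathcal P)\in\operatorname{Pic}_{J/B}(S),$$
where $p:\mathcal X\times_BJ_S\to J_S$ is the projection. The class $\Theta(E)$ commutes with base change and is additive in exact sequences [KM]. Let $V=\mathcal L\oplus\mathcal O^{r-1}$, a bundle of rank $r$ and Euler characteristic $\chi$.

**Definition 1.4.** Put
$$S\mathcal U^\natural_{\mathcal X}(S)=\{E\in\mathcal U^\natural(S)\mid\Theta(E)=\Theta(V_S)\},$$
and let $S\mathcal U_X^\natural$ be the restriction of this functor to schemes over $0$.

Twisting $\mathcal P$ by a line bundle from $J$ changes both sides equally, so the choice of $\mathcal P$ does not matter. The next lemma relates the definition to determinants.

**Lemma 1.5.** *Let $C$ be $X$ or $\mathcal X_\eta$, with ground field $k$, and let $Y$ be a component of $C^0$. There is a morphism $\alpha:Y\to J_k$ such that, for families $E,F$ of equal rank and Euler characteristic over any $k$-scheme $S$,*
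$$\alpha^*\big(\Theta(E)-\Theta(F)\big)=\det E-\det F\quad\text{in }\operatorname{Pic}(Y\times S)/\operatorname{Pic}(S).$$

*Proof.* Choose $q\in Y(k)$ and put $\alpha(y)=\mathcal O_C(q-y)$. The pull-back of $\mathcal P$ to $C\times Y$ is $\mathcal O(q-\Delta)\otimes K$, where $\Delta$ is the diagonal and $K$ comes from $Y$. Since $E$ is locally free near $\Delta$, we have an exact sequence on $C\times Y\times S$
$$0\to E(q-\Delta)\to E(q)\to E(q)|_\Delta\to0.$$
Take determinants of cohomology along $C$. The middle term gives a line bundle from $S$, so
$$\alpha^*\Theta(E)=\det E+\operatorname{rk}(E)\,\mathcal O_Y(q)-\chi(E)\,K.$$
Subtract the same formula for $F$. $\square$

**Proposition 1.6.** *There is a morphism $\operatorname{Det}:\mathcal U\to J$ with the following properties.*

1. *$S\mathcal U^\natural_{\mathcal X}(S)$ consists of the families for which $S\to\mathcal U\to J$ is zero.*
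2. *For a semistable sheaf $E$ on a geometric fibre $C$, $\operatorname{Det}(E)$ is the unique $M\in\operatorname{Pic}^0(C)$ with $\det(E|_{C^0})\cong(\mathcal L\otimes M)|_{C^0}$.*

*Proof.* The morphism $\lambda:J\to\operatorname{Pic}_{J/B}$, $\lambda(M)=\Theta(M)-\Theta(\mathcal O)$, preserves zero, so it is a homomorphism $J\to\hat J$. On the generic fibre, Lemma 1.5 gives $\alpha^*\lambda=\mathrm{id}$. Since $J_\eta$ and $\hat J_\eta$ have the same dimension, $\lambda_\eta$ is an isomorphism. Its inverse extends over $B$, because an abelian scheme is the Néron model of its generic fibre [BLR, 1.2]. Thus $\lambda:J\to\hat J$ is an isomorphism.

Let $E$ be as in (2). The bundle $M$ exists and is unique. This is clear if $C$ is smooth. If $C=C_1\cup C_2$, it holds because
$$\operatorname{Pic}(C^0)=\prod_i\operatorname{Pic}(C_i)/\mathbb Z x_0\cong\operatorname{Pic}^0(C).$$
In the Grothendieck group of coherent sheaves on $C$, consider
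$$\xi=[E]-[V]-[M]+[\mathcal O].$$
Its restriction to the smooth curve $C^0$ has rank zero and trivial determinant, and hence is zero. So $\xi=0$ if $C$ is smooth, and otherwise $\xi$ is a multiple of the class of the point $x_0$ [Ha, II, Exercises 6.10 and 6.11]. As $\chi(\xi)=0$, we get $\xi=0$ in both cases. By additivity,
$$\Theta(E)-\Theta(V)=\lambda(M).$$

It follows that for every $E\in\mathcal U^\natural(S)$, the point $\Theta(E)-\Theta(V_S)$ lies in the open subscheme $\hat J$. Therefore $E\mapsto\lambda^{-1}(\Theta(E)-\Theta(V_S))$ is a natural transformation $\mathcal U^\natural\to J$. It factors through $\mathcal U$ and has both properties. $\square$

Let $\Sigma\subset\mathcal U$ be the scheme-theoretic inverse image of the zero section under $\operatorname{Det}$. Property (1) says that $S\mathcal U^\natural_{\mathcal X}=\mathcal U^\natural\times_{\mathcal U}\Sigma$. By Theorem 1.1(1),
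$$\Sigma\text{ universally corepresents }S\mathcal U^\natural_{\mathcal X}.\tag{1.1}$$

Tensoring with a point of $J$ preserves the Hilbert polynomial of every sheaf on a fibre, so it preserves semistability and stability. Since $\mathcal U\times_BJ$ corepresents $\mathcal U^\natural\times_B J$, we obtain an action of $J$ on $\mathcal U$.

**Proposition 1.7.** *The map $\tau:\Sigma\times_BJ\to\mathcal U$, $(E,M)\mapsto E\otimes M$, is a torsor under the finite étale group scheme $J[r]$. Consequently $\Sigma$ is flat over $B$ and normal with rational singularities, $\Sigma_0$ is reduced and seminormal, and both fibres have pure dimension $(r^2-1)(g-1)$.*

*Proof.* By Proposition 1.6(2), the identity
$$\operatorname{Det}(E\otimes M)=\operatorname{Det}(E)+rM\tag{1.2}$$
holds at geometric points. It holds as an identity of morphisms, because $\mathcal U\times_BJ$ is reduced. Hence $(E,M)\mapsto(E\otimes M,M)$ is an isomorphism from $\Sigma\times_BJ$ onto the fibre product $\{(F,M)\mid\operatorname{Det}(F)=rM\}$, with inverse $(F,M)\mapsto(F\otimes M^{-1},M)$. So $\tau$ is a base change of multiplication by $r$ on $J$.

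Both arrows in $\Sigma\leftarrow\Sigma\times_BJ\to\mathcal U$ are now smooth and surjective, so the local properties follow from Corollary 1.3. The generic fibre of $\Sigma$ has pure dimension $r^2(g-1)+1-g$. By flatness and properness, so does the closed fibre. $\square$

**Theorem 1.8.** *The $s$-equivalence classes of semistable sheaves satisfying $(*)$ form a closed subset $S\mathcal U_X\subset\mathcal U_X$. Give it the reduced structure. Then:*

1. *$S\mathcal U_X$ universally corepresents $S\mathcal U^\natural_X$. Every member of $S\mathcal U^\natural_X(S)$ satisfies $(*_S)$ locally on $S$, and the converse holds for reduced $S$. In the category of reduced $\mathbb C$-schemes, $S\mathcal U_X$ universally corepresents the functor defined by $(*_S)$.*
2. *$S\mathcal U_X$ is projective and seminormal, of pure dimension $(r^2-1)(g-1)$. It has as many irreducible components as $\mathcal U_X$.*
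3. *The isomorphism classes of stable sheaves satisfying $(*)$ form an open set $S\mathcal U_X^s$. Étale locally on it there is a universal sheaf, in the sense of Theorem 1.1(2).*

*Proof.* By Proposition 1.6(2), the subset in question is the support of $\Sigma_0$. Since $\Sigma_0$ is reduced, $S\mathcal U_X=\Sigma_0$ as schemes.

(1) The first assertion follows from (1.1). Lemma 1.5 with $F=V_S$, applied to both components of $X^0$, shows that members of $S\mathcal U_X^\natural(S)$ satisfy $(*_S)$ locally on $S$. Conversely, if $(*_S)$ holds locally, then $S\to J$ vanishes at all geometric points. It therefore vanishes when $S$ is reduced.

For the last assertion, let $T\to S\mathcal U_X$ be a morphism with $T$ reduced. On reduced schemes the two functors have the same Zariski sheafification. By Theorem 1.1(1), a transformation from their base change by $T$ to a scheme is the same as a $G$-invariant morphism from $(\mathcal R\times_{\mathcal U}T)_{\rm red}$. The good quotient of this scheme is $T_{\rm red}=T$, since taking invariants is exact.

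(2) By Proposition 1.7, only the number of components remains. As $\mathcal U_X=(S\mathcal U_X\times J_0)/J_0[r]$, it suffices to show that $J_0[r]$ preserves each component of $S\mathcal U_X$.

The classes of vector bundles form a dense $J_0$-invariant subset of $\mathcal U_X$. Since $\tau$ is open, they are also dense in $S\mathcal U_X$. For a line bundle $N$ on $X$, let $W_N\subset S\mathcal U_X$ be the set of classes of semistable bundles with determinant $N$. It is preserved by $J_0[r]$. Only finitely many $W_N$ are nonempty, because semistability bounds the bidegree of $N$, and the bidegree together with $(*)$ determines $N$.

Each nonempty $W_N$ is irreducible, by an argument of Serre (see [At]). Choose $m$ so that $E(m)$ is globally generated for all semistable $E$. If $E$ is a bundle, then $r-1$ general sections of $E(m)$ are everywhere independent, since dependence at a given point has codimension two. So $W_N$ is the image of an open subset of the vector space
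$$\operatorname{Ext}^1\big(N((r-1)m),\ \mathcal O_X(-m)^{r-1}\big).$$
Every component of $S\mathcal U_X$ is thus the closure of some $W_N$, and is preserved by $J_0[r]$.

(3) Put $S\mathcal U^s_X=S\mathcal U_X\cap\mathcal U^s$, and restrict the universal sheaves of Theorem 1.1(2). $\square$

## §2 Degeneration of the moduli space of $SL(r)$-bundles

Let $S\mathcal U_{\mathcal X_\eta}\subset\mathcal U_\eta$ be the moduli space of semistable bundles with determinant $\mathcal L_\eta$, and let $S\mathcal U_{\mathcal X}$ be its closure in $\mathcal U$.

**Lemma 2.1.** *$S\mathcal U_{\mathcal X}=\Sigma$.*

*Proof.* On the reduced scheme $\mathcal U_\eta$, the morphisms $\operatorname{Det}$ and $E\mapsto\det E\otimes\mathcal L^{-1}$ agree at geometric points, so they are equal. Hence $\Sigma_\eta=S\mathcal U_{\mathcal X_\eta}$. A closed subscheme that is flat over $B$ is the closure of its generic fibre. $\square$

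**Theorem 2.2.**

1. *$S\mathcal U_{\mathcal X}$ universally corepresents $S\mathcal U^\natural_{\mathcal X}$. Over $\eta$, this is the usual functor of bundles with determinant $\mathcal L_\eta$ locally on the base. For a reduced $B$-scheme $S$, it consists of the semistable families that satisfy $(*)$ on every geometric fibre.*
2. *$S\mathcal U_{\mathcal X}\to B$ is flat and projective, of pure relative dimension $(r^2-1)(g-1)$. Its generic fibre is $S\mathcal U_{\mathcal X_\eta}$, and its scheme-theoretic closed fibre is $S\mathcal U_X$.*
3. *$S\mathcal U_{\mathcal X}$ is normal and has rational singularities. It is regular at the stable points of the generic fibre. It is regular at a stable point $[E]$ of the closed fibre if and only if $n(E)\le1$. In particular, the whole stable locus is regular when $r\le2$.*

*Proof.* By Lemma 2.1, part (1) follows from (1.1) and Proposition 1.6. Part (2) and the first sentence of (3) follow from Proposition 1.7 and the equality $\Sigma_0=S\mathcal U_X$.

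At a stable point, $\Sigma$ is regular exactly when $\mathcal U$ is, by Proposition 1.7. This holds exactly when $\mathcal R$ is regular above the point, by Theorem 1.1(2). That settles the generic fibre. On the closed fibre, Theorem 1.2 reduces the question to the origin of $Z_n$, where $n=n(E)$.

The variety $Z_0$ is a line. For $n\geq1$, $Z_n$ has dimension $n^2+1$, and its tangent space at the origin is $\{t=0\}$, of dimension $2n^2$. So the origin is regular exactly when $n\le1$. Finally, a sheaf with $n(E)=r$ is the direct sum of a bundle on $X_1$ and a bundle on $X_2$. Hence stable sheaves have $n(E)\le r-1$. $\square$

## §3 Counterexamples to the uncorrected statements

**Example 3.1** (the condition $(*_S)$ ignores infinitesimal deformations). Let $S=\operatorname{Spec}\mathbb C[\epsilon]/(\epsilon^2)$, let $[E_0]\in S\mathcal U_X$, and let $M\in J_0(S)$ be a nonzero tangent vector at the origin. Since $X^0$ is affine, $M$ is trivial on $X^0\times S$. So $E=E_0\otimes M$ satisfies $(*_S)$. But $\operatorname{Det}(E)=rM\ne0$ by (1.2), so $S\to\mathcal U_X$ does not factor through $S\mathcal U_X$. Thus Theorem 1.6(1) of [Su] fails on nonreduced test schemes.

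**Example 3.2** (over $B$, the condition $(*_S)$ is too strong even for reduced $S$). Choose $m$ so that $E(m)$ is globally generated and $H^1(E(m))=0$ for all semistable $E$. Replace $\mathcal L$ by $\mathcal L\otimes\mathcal O_{\mathcal X}(jX_1)$ with $j\gg0$, so that $\mathcal L(rm)$ has negative degree on $X_1$. This changes neither $S\mathcal U_{\mathcal X}$ nor $(*)$.

Let $T$ be the spectrum of a discrete valuation ring dominating $\mathbb C[[t]]$, and suppose that $E\in\mathcal U^\natural(T)$ satisfies $(*_T)$. The wedge product of $r$ general sections of $E(m)$ is a section of $\mathcal L(rm)$ on $\mathcal X^0_T$ that does not vanish identically along $X_1$. It extends to the normal surface $\mathcal X_T$, which contradicts the negativity of the degree.

So if $S$ carries a semistable family satisfying $(*_S)$, no point of $S_\eta$ specializes to a point over $0$. For reduced $S$, the map $S\to B$ then factors through the disjoint union $\eta\sqcup0$. The flat surjection $S\mathcal U_{\mathcal X}\to B$ does not factor in this way. Hence $S\mathcal U_{\mathcal X}$ does not corepresent the functor of [Su, Theorem 2.5(1)], even among reduced $B$-schemes.

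**Example 3.3** (singular stable points). Let $r\ge3$ and $\chi=1$, and let $X_1$ and $X_2$ have positive genus. Choose stable bundles $E_i$ on $X_i$ of rank $r$ with $\chi(E_i)=1$. Every proper subsheaf of $E_i$ has $\chi\le0$. Put
$$E=\ker(E_1\oplus E_2\to\mathbb C_{x_0}),$$
where the map is nonzero on both summands. Then $\chi(E)=1$ and $n(E)=r-1$.

Let $0\ne F\subsetneq E$ have images $F_i\subset E_i$. It has finite colength in $E\cap(F_1\oplus F_2)$. If neither $F_i$ equals $E_i$, then $\chi(F)\le0$. If exactly one does, then $\chi(F)\le1+0-1=0$. If both do, then $\chi(F)<\chi(E)=1$. So $E$ is stable for every polarization.

By (1.2), a twist of $E$ by a suitable point of $J_0$ lies in $S\mathcal U_X^s$. By Theorem 2.2(3), it is a singular point of $S\mathcal U_{\mathcal X}$.
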